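\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb P}
\newcommand{\Ev}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CV}{\mathcal V}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\Yrn}{Y_r^{(n)}}
\newcommand{\Ybn}{Y_b^{(n)}}
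\newcommand{\OP}{O_{\Pv}}
\newcommand{\asP}{\asymp_{\Pv}}
\newcommand{\toinp}{\overset{\Pv}{\longrightarrow}}
\newcommand{\toindis}{\overset{d}{\longrightarrow}}

\begin{document}
\title[Sharp asymptotics for equal speed competition]{Equal speed competition on the configuration model with infinite variance degrees: sharp asymptotics and the role of ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two colors spread at the same fixed speed from two random vertices of the configuration model with i.i.d.\ power-law degrees of exponent $\tau\in(2,3)$. Van der Hofstad and Komj\'athy showed that, when ties are broken by a coin, the weaker color paints either a power of the number $n$ of vertices or, under an absolute continuity assumption, a proportion lying between two constants.

We sharpen both results and remove the assumption. In the first regime we find the number of vertices of the weaker color up to a tight factor; it contains a polylogarithmic correction. In the second we prove the law of large numbers that these authors conjectured: the proportion is asymptotically a deterministic function of $n$ and the growth rates of the two sources, periodic and never constant in $\log\log n$. We also find the rate at which it vanishes at the threshold. Finally, we give an integral test that decides whether a tie-breaking rule allows coexistence. In particular the proportional rule does not, which confirms a second conjecture.
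\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{The model and the main results}
Let $D_1,\dots,D_n$ be independent copies of an integer-valued random variable $D\ge2$ with
\begin{equation}\label{eq:F}
c_1x^{1-\tau}\le \Pv(D>x)\le C_1x^{1-\tau},\qquad x\ge1,
\end{equation}
where $\tau\in(2,3)$. The configuration model is the multigraph obtained by giving $D_v$ half-edges to vertex $v$ and matching all half-edges uniformly. (Vertex $n$ receives one more half-edge if the total is odd.) We write
\[
a:=\tau-2,\qquad \mu:=\Ev[D],\qquad \Pv(D^\star=j):=(j+1)\Pv(D=j+1)/\mu ,
\]
so that $D^\star\ge1$ and $\Pv(D^\star>x)\asymp x^{-a}$.

Two uniformly chosen vertices, the sources, are painted red and blue. In each round $k=1,2,\dots$, every uncolored vertex that has a colored neighbor is painted, and keeps its color from then on. If it has $i$ edges to red vertices and $j$ edges to blue vertices, it turns blue with probability $\pi(i,j)$ and red otherwise, independently of all other choices. Always $\pi(i,0)=0$, and $\pi(0,j)=1$ for $j\ge 1$. We call $\pi$ the \emph{rule}. The \emph{$p$-coin}, for $p\in(0,1)$, is the rule with $\pi(i,j)=p$ for all $i,j\ge1$. Let $\CR_\infty$ and $\CB_\infty$ be the final numbers of red and blue vertices.

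Van der Hofstad and Komj\'athy \cite{HK} studied the fair coin. They found that the outcome is governed by the following random variables.

\begin{definition}[Growth rates of the sources]\label{def:Y}
A half-edge is \emph{active in round $k$} if its vertex was painted in round $k-1$ and it does not lead to a vertex painted earlier; the sources are painted in round $0$. Let $R_k$ and $B_k$ be the numbers of red and blue active half-edges. Fix $0<\vr<a/(1+a)$, let $t_n:=\min\{k:\max(R_k,B_k)\ge n^\vr\}$, and put
\[
\Yrn:=a^{t_n}\log R_{t_n},\qquad \Ybn:=a^{t_n}\log B_{t_n},\qquad q_n:=\Ybn/\Yrn .
\]
\end{definition}

By Lemma \ref{lem:BP} these agree with high probability (whp) with the variables of \cite[Definition 1.1]{HK}, and they converge in distribution to an i.i.d.\ pair $(Y_r,Y_b)$ with a continuous law on $(0,\infty)$. We state our results on the event $q_n<1$, where blue is the weaker color. For $q_n>1$ one exchanges the colors and replaces $p$ by $1-p$.

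The two main theorems of \cite{HK} say the following. If $q_n<a$, then $\CB_\infty=n^{H_n+o_\Pv(1)}$ for an explicit $H_n<1$ \cite[Theorem 1.2]{HK}. If $q_n>a$, and the law of $Y_r$ is absolutely continuous with an interval $(0,K)$ in its support, then $\CB_\infty/n$ lies whp between two numbers in $(0,1)$ that depend on $q_n$ \cite[Theorem 1.5]{HK}.

To state the sharp versions we need some notation. For $s\in[0,1]$ let
\[
g(s):=1-\Ev[(1-s)^{D^\star}],\qquad g_0(s):=1-\Ev[(1-s)^{D}],
\]
and for $s>0$ let $\eta(s):=sg'(s)/g(s)$. With $g^{\circ m}$ the $m$th iterate of $g$, set
\begin{equation}\label{eq:U}
U(\theta):=\lim_{m\to\infty}g^{\circ m}\big(\exp\{-a^{-m}\theta\}\big),\qquad
\Lambda(\theta,T):=\prod_{k\in\Z:\ 1<a^k\theta\le T}p\,\eta\big(U(a^k\theta)\big).
\end{equation}
The limit exists by Lemma \ref{lem:g}, and $\Lambda(\theta,T)$ always lies between two negative powers of $T$, up to constants. If the tail of $D$ is regular, in the sense that
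\begin{equation}\label{eq:reg}
\Pv(D>x)=c_0x^{1-\tau}\big(1+O((\log x)^{-\zeta})\big)\quad\text{for some }c_0,\zeta>0,
\end{equation}
then $\Lambda(\theta,T)\asymp T^{-\chi}$ by Lemma \ref{lem:Lambda}, where
\[
\chi:=1+\frac{\log p}{\log(\tau-2)} .
\]
Finally, for $\la,y>0$ let
\begin{equation}\label{eq:Theta}
\Theta(\la,y):=\max_{j\in\Z}\big(a^j\la-a^{2j}y\big),\qquad
\theta_r:=\Theta(\log n,\Yrn),\quad \theta_b:=\Theta(\log n,\Ybn),
\end{equation}
\begin{equation}\label{eq:H}
H_n:=\frac1{\log n}\,\min_{j\in\Z}\big(a^{-j}\Ybn+a^{j-1}\theta_r\big).
\end{equation}
Appendix \ref{app} shows that this is the exponent found in \cite{HK}. We write $X_n\asP X_n'$ when both $X_n/X_n'$ and $X_n'/X_n$ are tight.

\begin{theorem}[Exact order of the losing color]\label{thm:loser}
Assume \eqref{eq:F} and use the $p$-coin. On the event $q_n<\tau-2$,
\[
\CB_\infty\asP n^{H_n}\,\Lambda(\theta_r,\log n).
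\]
In particular, under \eqref{eq:reg}, $\CB_\infty\asP n^{H_n}(\log n)^{-\chi}$.
\end{theorem}

The next theorem involves a deterministic function $h(\la,y_r,y_b)$, defined for $\la>0$ and $ay_r<y_b<y_r$ by \eqref{eq:h} below.

\begin{theorem}[Law of large numbers under coexistence]\label{thm:lln}
Assume \eqref{eq:F} and use the $p$-coin. On the event $\tau-2<q_n<1$,
\[
\frac{\CB_\infty}{n\,h(\log n,\Yrn,\Ybn)}\toinp1,\qquad \frac{\CR_\infty+\CB_\infty}{n}\toinp 1 .
\]
The function $h$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item It is continuous, takes values in $(0,1)$, and is invariant under $\la\mapsto a\la$ and under $(y_r,y_b)\mapsto(ay_r,ay_b)$.
\item For no pair $(y_r,y_b)$ is it constant in $\la$.
\item As $q:=y_b/y_r\searrow a$, uniformly in $\la$ and $y_r$,
\[
h(\la,y_r,y_b)\asymp\Lambda\big(\Theta(\la,y_r),1/(q-a)\big)\to0 .
\]
In particular, under \eqref{eq:reg}, $h\asymp(q-(\tau-2))^{\chi}$.
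\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:lln} proves the conjecture in \cite[Remark 1.9]{HK}. By (i) and (ii), the sequence $h(\log n,y_r,y_b)$ does not converge. The minimum $c_2(q)$ and maximum $C_2(q)$ of $h$ on $\{y_b=qy_r\}$ satisfy $0<c_2(q)<C_2(q)<1$, and both vanish as $q\searrow\tau-2$ by (iii). No absolute continuity is assumed.
\end{remark}

We turn to other rules. For a non-increasing function $\phi:[1,\infty)\to[0,1]$ let
\[
I(\phi):=\int_\e^\infty\frac{\log(1/\phi(x))}{x(\log x)^2}\,\mathrm dx\in[0,\infty].
\]

\begin{theorem}[Integral test for tie-breaking rules]\label{thm:rules}
Assume \eqref{eq:F}.
\begin{enumerate}[\upshape(i)]
\item For every rule, $\CR_\infty/n\toinp1$ on the event $q_n<\tau-2$.
\item If $\pi(i,j)\ge\phi(i+j)$ for all $i,j\ge1$ and $I(\phi)<\infty$, then $\CB_\infty\asP\CR_\infty\asP n$ on the event $\tau-2<q_n<1$.
\item If $\pi(i,j)\le\phi(i/j)$ for all $i\ge j\ge1$ and $I(\phi)=\infty$, then $\CR_\infty/n\toinp1$ on the whole event $q_n<1$.
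\end{enumerate}
The same holds if $i$ and $j$ count neighbors instead of edges.
\end{theorem}

Applying the theorem to both colors gives a dichotomy.

\begin{corollary}[Probability of coexistence]\label{cor}
Let $\phi(1)=1/2$, and suppose that a color outnumbered in the ratio $x\ge 1$ at a vertex wins it with probability $\phi(x)$. Then
\[
\lim_{\ve\downarrow0}\liminf_{n\to\infty}\Pv\big(\min(\CR_\infty,\CB_\infty)\ge\ve n\big)=
\begin{cases}\Pv(a<Y_b/Y_r<1/a)\in(0,1)&\text{if }I(\phi)<\infty,\\ 0&\text{if }I(\phi)=\infty,\end{cases}
\]
and likewise with $\limsup$ in place of $\liminf$.
\end{corollary}

\begin{remark}
The proportional rule has $\phi(x)=1/(1+x)$, so it excludes coexistence, as conjectured at the end of \cite[Section 1.2]{HK}. So does $\phi(x)=1/(1+x^\gamma)$, however small $\gamma>0$ is. The border lies at much slower decay: if $\phi(x)=\exp\{-\log x/(\log\log x)^\gamma\}$ for large $x$, then coexistence is possible exactly when $\gamma>1$.
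\end{remark}

\subsection{A recursion for the two colors}\label{sc:recursion}
We now construct $h$. Let $0\le x\le x+\beta\le z\le1$, and throw $D^\star$ independent uniform points into $[0,1]$. Let $I_b$ and $I_r$ be the numbers of points in $(x,x+\beta]$ and $(x+\beta,z]$, and define
\begin{equation}\label{eq:Gdef}
G(x,\beta,z):=\Ev\big[\pi(I_r,I_b);\ \text{no point falls in }[0,x]\big].
\end{equation}
The three intervals represent edges to vertices that were painted too early, that have just turned blue, and that have just turned red. Define $G_0$ in the same way with $D$ points. For every rule,
\begin{equation}\label{eq:Gbounds}
\beta g'(z)\le g(z)-g(z-\beta)\le G(x,\beta,z)\le g(x+\beta)-g(x)\le \min\{g(\beta),\beta g'(x)\}.
\end{equation}
Indeed, the two differences are the values of $G$ when blue loses all ties and when it wins all ties, and $g$ is concave. For the $p$-coin,
\begin{equation}\label{eq:Gcoin}
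G(x,\beta,z)=p\,[g(x+\beta)-g(x)]+(1-p)\,[g(z)-g(z-\beta)].
\end{equation}
Both formulas hold for $G_0$ with $g_0$ in place of $g$. In particular $G_0\le\mu\beta$.

\begin{proposition}\label{prop:entire}
Use the $p$-coin, let $0<\theta<\vt<\theta/a$, and put $\bar u_k:=U(a^k\theta)$. There is exactly one sequence $(\bar\beta_k)_{k\in\Z}$ with $0<\bar\beta_k<\bar u_k-\bar u_{k-1}$ and
\[
\bar\beta_{k+1}=G(\bar u_{k-1},\bar\beta_k,\bar u_k),\qquad \lim_{k\to-\infty}a^{-k}\log(1/\bar\beta_k)=\vt .
\]
The function
\[
\Phi(\theta,\vt):=\sum_{k\in\Z}G_0(\bar u_{k-1},\bar\beta_k,\bar u_k)
\]
is continuous, takes values in $(0,1)$, is strictly decreasing in $\vt$, and satisfies $\Phi(a\theta,a\vt)=\Phi(\theta,\vt)$.
\end{proposition}

The function in Theorem \ref{thm:lln} is
\begin{equation}\label{eq:h}
h(\la,y_r,y_b):=\Phi\big(\Theta(\la,y_r),\Theta(\la,y_b)\big).
\end{equation}
To see that this makes sense, write $a^j\la-a^{2j}y=x(1-x)\la^2/y$ with $x=a^jy/\la$. The maximum in \eqref{eq:Theta} is attained when $x\in[\frac a{1+a},\frac1{1+a}]$. Hence
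\begin{equation}\label{eq:Thetaprop}
\Theta(\la,ay)=a^{-1}\Theta(\la,y),\qquad \Theta(a\la,y)=a^2\Theta(\la,y),\qquad
-\frac{\partial\log\Theta}{\partial\log y}=\frac x{1-x}\in[a,1/a],
\end{equation}
the last identity holding away from the break points. So $ay_r<y_b<y_r$ implies $\Theta(\la,y_r)<\Theta(\la,y_b)<\Theta(\la,y_r)/a$.

\subsection{Discussion and open problems}
Fixed speed competition with unequal speeds was analysed by Baroni, van der Hofstad and Komj\'athy \cite{BHK}; there the faster color takes almost all vertices. For equal speeds we know of no result beyond \cite{HK}. The threshold $\tau-2$, the exponent $H_n$, and the picture of two colors that climb a mountain of degrees and then descend in an avalanche all come from these two papers.

Other work concerns random passage times. For exponential times, Antunovi\'c, Dekel, Mossel and Peres \cite{ADMP} treated random regular graphs. Ahlberg, Deijfen and Janson \cite{ADJ} treated finite variance degrees, where equal rates lead to a proportion that converges in distribution. For $\tau\in(2,3)$, Deijfen and van der Hofstad \cite{DH} showed that the loser gets only finitely many vertices, and van der Hofstad \cite{H23} extended the winner-takes-all phenomenon to general explosive passage times. Infinite mean degrees are studied in \cite{DHS}.

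Several of our tools are borrowed. Exploring the configuration model through independent labels on the half-edges is a device of Janson and Luczak \cite{JL}, also used in \cite{ADJ}. The one-color recursion $\bar u_{k+1}=g(\bar u_k)$ is the generating function description of distances from the physics literature \cite{DMS,NKKB}. Its link with infinite mean branching processes goes back to Darling \cite{Darling} and Seneta \cite{Seneta}. Rigorous results on distances, including their $\log\log$-periodicity, are in \cite{HHZ,HK17}. The path count at the end of Section \ref{sc:loser} follows Janson \cite{Janson}.

The main difference from \cite{HK} is that we follow the two colors forward until almost the whole graph is painted, with a polynomially small relative error per round, instead of coloring a stopped tree around a typical vertex. The recursion that results is a contraction on the logarithmic scale. This contraction takes the place of information on the density of $Y_r$.

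\subsubsection*{Open problems}
We do not identify the subsequential limit laws of the tight factor in Theorem \ref{thm:loser}. Nor do we prove a law of large numbers for all rules in Theorem \ref{thm:rules}(ii), since our proof of uniqueness in Proposition \ref{prop:entire} uses \eqref{eq:Gcoin}.

\subsection{Overview of the proof and structure of the paper}
The process has three phases.
\begin{enumerate}[\upshape(i)]
\item \emph{Branching process phase} (Section \ref{sc:BP}). Until round $t_n$ the two colors grow as independent trees.
\item \emph{Climbing and crossing the mountain} (Section \ref{sc:peak}). For a bounded number of rounds, a few vertices of high degree may dominate the growth. We determine the numbers of active half-edges up to tight factors.
\item \emph{The avalanche} (Section \ref{sc:avalanche}). For the following $O(\log\log n)$ rounds, the process obeys the recursion of Section \ref{sc:recursion}.
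\end{enumerate}
We then analyse the recursion. If $q_n>a$, it forgets the tight factors of phase (ii), which gives the law of large numbers (Section \ref{sc:coex}). If $q_n<a$, it is nearly linear in $\beta$, and the ratio $\beta_k/u_{k-1}$ is multiplied by $p\,\eta(u_{k-1})$ in each round, which produces $\Lambda$ (Section \ref{sc:loser}). Section \ref{sc:rules} deals with general rules.

\subsubsection*{Notation}
Constants $c,C\in(0,\infty)$ may change from line to line, and $X\asymp X'$ means $cX'\le X\le CX'$. A limit or tightness statement holds \emph{on an event} if it holds after all exceptional events are intersected with that event. We write $\CL_n$ for the total degree, $S_k:=R_k+B_k$, and $\hat n:=n^{1/(1+a)}$. By exchangeability we may take the sources to be the vertices $1$ and $2$.

\section{The branching process phase}\label{sc:BP}
We begin with the properties of $g$ that are used throughout.

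\begin{lemma}\label{lem:g}
The function $g$ is an increasing concave bijection of $[0,1]$ with $g(s)\asymp s^a$ and $g'(1)<1$. Moreover:
\begin{enumerate}[\upshape(i)]
\item $\eta\le1-c$ on $(0,1]$. Hence $|\log g(s)-\log g(t)|\le(1-c)|\log s-\log t|$.
\item On each interval $(0,1-\ve]$, $\eta$ is bounded away from $0$, and $\log g'$ and $\log\eta$ are Lipschitz functions of $\log s$.
\item $U$ is a continuous, strictly decreasing bijection from $[0,\infty)$ to $(0,1]$, with
\[
U(a\theta)=g(U(\theta)),\qquad |\log U(\theta)+\theta|\le C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g(s)\asymp\Ev\min(1,sD^\star)\asymp s^a$ and $g'(1)=\Pv(D^\star=1)<1$. If $X\sim\mathrm{Bin}(D^\star,s)$, then
\[
g(s)=\Pv(X\ge1),\qquad sg'(s)=\Pv(X=1),\qquad s^2|g''(s)|=2\Pv(X=2).
\]
Since $\Pv(X\ge2)\ge c\,\Pv(D^\star\ge2/s)\ge cs^a$, (i) follows. For a large constant $A$ and $s\le 1/A$, concavity gives $g'(s)\ge(g(As)-g(s))/(As)\ge cs^{a-1}$. This bounds $\eta$ from below. Also $s|g''(s)|/g'(s)\le2/\eta(s)$, which completes (ii).

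We have $|\log g(\e^{-t/a})+t|\le C$ for all $t\ge0$. By (i), the logarithms of consecutive terms of the sequence defining $U$ therefore differ by at most $C(1-c)^m$, uniformly in $\theta\ge0$. So $U$ exists, is continuous and non-increasing, has $U(0)=1$, and satisfies the two displayed relations. If $U(\theta)=U(\theta')$, then $U(a^{-m}\theta)=U(a^{-m}\theta')$ for all $m$ because $g$ is injective, and this forces $\theta=\theta'$.
\end{proof}

Let $(Z_k)$ be the Galton--Watson process whose root has $D$ children and whose other individuals have $D^\star$ children. We use the theorem of Davies \cite{Davies} in the following special case: if the offspring tail of a Galton--Watson process $(\tilde Z_k)$ is $\asymp x^{-a}$ with $a\in(0,1)$, then $a^k\log(\tilde Z_k+1)$ converges almost surely to a finite limit. Applying it to the subtrees of the children of the root shows that $Y:=\lim_k a^k\log Z_k$ exists almost surely.

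Couplings like the next one are standard \cite{HHZ,BHH,BHK}. We include a short proof.

\begin{lemma}\label{lem:BP}
For $\theta>0$, $\Pv(Y>a\theta)=g_0(U(\theta))$. Thus $Y\in(0,\infty)$ has a continuous law with full support. Further, whp $(R_k,B_k)_{k\le t_n}$ coincides with two independent copies of $(Z_k)$, and
\begin{equation}\label{eq:BPsize}
t_n=\OP(\log\log n),\qquad \sum_{k<t_n}S_k\le n^{-c}\hat n^{a},\qquad \sum_{k\le t_n}S_k\le \hat n .
\end{equation}
Consequently $(\Yrn,\Ybn)\toindis(Y_r,Y_b)$, a pair of independent copies of $Y$.
\end{lemma}

\begin{proof}
With $s=\exp\{-a^{-k}\theta\}$, we have $1-\Ev(1-s)^{Z_{k+1}}=g_0(g^{\circ k}(s))\to g_0(U(\theta))$. By the definition of $Y$, this limit lies between $\Pv(Y>a\theta)$ and $\Pv(Y\ge a\theta)$. The first claim follows since $U$ is continuous.

Take $\vr<\vr'<a/(1+a)$ and $m=\lceil n^{\vr'}\rceil$. Pair half-edges one at a time in breadth-first order from the two sources. Fix $d_1,\dots,d_{m+2}$ with sum $\Sigma$. Consider the event that the sources have degrees $d_1,d_2$, and that the first $m$ pairings lead to new vertices, other than $n$, of degrees $d_3,\dots,d_{m+2}$. Sum over the names of these vertices and apply Jensen's inequality to $\CL_n^{-m}$. This shows that the event has probability at least
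\[
\Pv(D=d_1)\Pv(D=d_2)\prod_{i=3}^{m+2}\Pv(D^\star=d_i-1)\cdot\Big(\frac{(n-m-3)\mu}{n\mu+\Sigma+1}\Big)^m .
\]
Under the product law $\Sigma=\OP(m^{1/a})$, and $m^{1+1/a}=o(n)$. So the last factor tends to $1$ in probability, and the first $m$ pairings can be coupled whp to two independent branching processes. As $0<Y<\infty$, in these processes $t_n\to\infty$ and $t_n=\OP(\log\log n)$. Hence whp $\sum_{k<t_n}S_k\le2t_nn^\vr\le m$ and $\sum_{k\le t_n}S_k\le\Sigma\le\hat n$.
\end{proof}

Since $Y$ has no atoms, it suffices to prove our theorems on the event $(\Yrn,\Ybn)\in\CK$, for an arbitrary compact set
\[
\CK\subset\{(y_r,y_b):0<y_b<y_r,\ y_b\ne ay_r\}.
\]
We work on this event from now on. Constants in statements about the graph may depend on $\CK$.

\section{Climbing and crossing the mountain}\label{sc:peak}

\subsection{Labels}
Give each half-edge an independent uniform \emph{label} in $[0,1]$, and let $m_v$ be the smallest label at $v$. Give each vertex an independent uniform variable $\xi_v$. When $v$ is painted, it turns blue if $\xi_v\le\pi(i,j)$.

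We build the graph together with the coloring. At the start of round $k$, the unpaired half-edges are the $S_k$ active ones and the $V_k$ half-edges of uncolored vertices. Let $W_k:=S_k+V_k$. The round has two steps.
\begin{enumerate}[\upshape(1)]
\item Reveal those pairs of a uniform matching of the $W_k$ half-edges that join two active half-edges. This leaves $S_k'$ active half-edges, of which $B_k'$ are blue.
\item Pair these, the blue ones first, to the half-edges of uncolored vertices in increasing order of their labels.
\end{enumerate}
Let $u_0:=0$. Let $u_{k-1}+\beta_k$ be the last label used by blue in round $k$, and $u_k$ the last label used in round $k$; either equals $u_{k-1}$ if there is no such label. Let $\CF_k$ be generated by the degrees and by everything revealed before round $k$.

Given $\CF_k$, the labels at uncolored vertices are i.i.d.\ uniform on $(u_{k-1},1]$. Their order is therefore uniform, and the construction gives the correct law. A vertex $v$ other than a source is painted in round $k$ exactly when $m_v\in(u_{k-1},u_k]$. Its edges to blue and to red vertices then correspond to its labels in $(u_{k-1},u_{k-1}+\beta_k]$ and $(u_{k-1}+\beta_k,u_k]$, respectively.

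\begin{lemma}\label{lem:degrees}
Let $D_{(1)}\ge\dots\ge D_{(n)}$ be the ordered degrees. For every $\ve>0$ there are $K,C,N_0$ such that, with probability at least $1-\ve$:
\begin{enumerate}[\upshape(i)]
\item $K^{-1}(n/i)^{1/(1+a)}\le D_{(i)}\le K(n/i)^{1/(1+a)}$ for all $i$;
\item $\sum_vD_v\min(D_v,M)\le CnM^{1-a}$ for all $M\ge1$;
\item $\sum_{v:\,m_v>x}D_v^2\le Cnx^{a-1}$ for all $x\in(0,1]$;
\item for every power of two $N\in[N_0,n/2]$, at least $N/2$ of the vertices with rank in $(N,2N]$ are not sources and have $m_v>(4K)^{-1}(N/n)^{1/(1+a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $i$th smallest of $n$ uniform variables can be written as $E_i/E_{n+1}$, where $(E_i)$ is a random walk with exponential steps. By the strong law, $E_i/i$ is almost surely bounded away from $0$ and $\infty$. The quantile transformation and \eqref{eq:F} give (i). On (i), at most $Cny^{-1-a}$ degrees exceed $y$, and integrating over $y$ gives (ii).

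Now condition on degrees that satisfy (i). By (ii), the sum in (iii) has mean at most $\sum_vD_v^2\e^{-xD_v}\le Cnx^{a-1}$ and variance at most $\sum_vD_v^4\e^{-xD_v}\le Cnx^{a-3}$. For $x=2^i/\hat n$ with $i\ge 0$, and large $A$, it exceeds $Anx^{a-1}$ with probability at most $CA^{-2}2^{-i(1+a)}$. A union bound and monotonicity give (iii) for $x\ge1/\hat n$. For smaller $x$, use (ii) with $M=K\hat n$.

In (iv), each vertex fails the condition on $m_v$ with probability at most $1/4$, independently. So (iv) fails for a given large $N$ with probability at most $\e^{-cN}$, which is summable.
\end{proof}

\subsection{A single round}
The next lemma covers the climb, the crossing of the peak and the meeting of the colors at once. The quantity $M$ is the order of the degrees that contribute most of the new active half-edges.

\begin{lemma}\label{lem:round}
Let $k$ be a stopping time for $(\CF_k)$ such that whp $\sum_{j\le k}S_j\le n^{1-c}$ and $u_{k-1}\le n^{-c}$. Let $X$ stand for $S$ or $B$, and put
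\[
M:=\min\{X_k^{1/a},\ n/X_k,\ 1/u_{k-1}\}\le\hat n .
\]
For every rule, $X_{k+1}=\OP(X_kM^{1-a})$. Suppose also that $X_k\ge n^c$ whp. Then $X_{k+1}\asP X_kM^{1-a}$ if $X=S$, or if $X=B$ and the rule is the $p$-coin. If $\pi(i,j)\ge n^{-o(1)}$ uniformly over $j\ge1$, $i+j\le n$, then $B_{k+1}=B_kM^{1-a}n^{o_\Pv(1)}$.
\end{lemma}

\begin{proof}
If $X_k=0$ then $X_{k+1}=0$, so let $X_k\ge 1$. Uncolored vertices have $m_v>u_{k-1}$, and conversely except for the sources. Hence Lemma \ref{lem:degrees} yields $\CF_k$-measurable properties of the uncolored set that hold with probability at least $1-\ve$. We assume these properties and condition on $\CF_k$. Say that an uncolored vertex is \emph{hit} if it is paired to one of the $X_k$ half-edges. Since $\CL_n\ge2n$, we have $W_k\ge n+3$, so $v$ is hit with probability at most $\min(1,D_vX_k/n)$.

\emph{Upper bound.} If $M=n/X_k$ or $M=1/u_{k-1}$, the expected total degree of the hit vertices is at most $CX_kM^{1-a}$, by (ii) or (iii) respectively. Let $M=X_k^{1/a}$. By (ii), a vertex of degree above $AM$ is hit with probability at most $CX_k(AM)^{-a}=CA^{-a}$. The other hit vertices have expected total degree at most $CX_k(AM)^{1-a}$. Markov's inequality finishes the proof in all three cases.

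\emph{Lower bound.} Let $A$ be large, and let $N$ be the power of two in $[AnM^{-1-a},2AnM^{-1-a})$. Then $A\le N\le n/2$, because $n^c\le M\le\hat n$. The threshold in (iv) is at least $1/M\ge u_{k-1}$. So there is a set $\CV$ of $N/2$ uncolored vertices with degrees in $[d,Cd]$, where
\[
d\asymp A^{-1/(1+a)}M,\qquad \nu:=NdX_k/n\asymp A^{a/(1+a)}X_kM^{-a}\ge A^{a/(1+a)} .
\]
Here the constants do not depend on $A$. Also $\nu\le N$, since $d\le M\le n/X_k$.

The pairing in this round is uniform, so we may generate it by first pairing the $X_k$ half-edges one by one. This takes at least $X_k/2$ steps. While fewer than $N/4$ vertices of $\CV$ are hit, each step hits a new one with probability at least $Nd/(4\CL_n)$. Comparison with a binomial variable shows that at least $c\nu$ vertices of $\CV$ are hit, with probability at least $1-C/\nu$.

Given that a specified half-edge of $v\in\CV$ is paired to an active one, more than half of the half-edges of $v$ are used in this round with probability at most $CS_k/n$, by Markov's inequality. So the expected number of hit vertices in $\CV$ with this defect is at most $C\nu S_k/n=o(\nu)$. Every other hit vertex of $\CV$ contributes at least $d/2$ to $S_{k+1}$. If $X=B$ and we use the $p$-coin, each of them is blue with probability at least $p$, independently. Hence $X_{k+1}\ge cp\,\nu d\asymp A^{(a-1)/(1+a)}X_kM^{1-a}$, with a probability that tends to $1$ as $n\to\infty$ and then $A\to\infty$.

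For the last assertion, take $A=n^{\gamma}$ with $\gamma>0$ arbitrarily small, and replace $p$ by $n^{-o(1)}$.
\end{proof}

\subsection{The state after the crossing}

\begin{proposition}\label{prop:cross}
Let $m$ be a sufficiently large constant and $k=t_n+m$. For every rule,
\begin{equation}\label{eq:cross-u}
\log(1/u_k)=a^k\theta_r+\OP(1),
\end{equation}
and whp $a^k\theta_r\asymp a^m\log n$, with constants that do not depend on $m$. For the $p$-coin,
\begin{equation}\label{eq:cross-b}
\beta_k\asP\begin{cases}\exp\{-a^k\theta_b\}&\text{if }q_n>a,\\ n^{H_n-1}u_{k-1}&\text{if }q_n<a,\end{cases}
\end{equation}
and also $n^{\vr q_n}=\OP(n\beta_k)$ and $\sum_{j\le k}B_j=\OP(n\beta_k\log n)$. When $q_n<a$, whp $H_n\le1-c$.

The upper bound in \eqref{eq:cross-b} holds for every rule. For rules as in the last assertion of Lemma \ref{lem:round}, the lower bound holds up to a factor $n^{o_\Pv(1)}$.
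\end{proposition}

\begin{proof}
Put $\la=\log n$ and $f(s):=\min\{s/a,\ \la-a(\la-s)\}$. Start from $s_{t_n}:=a^{-t_n}\Yrn$, $b_{t_n}:=a^{-t_n}\Ybn$ and $s_{t_n-1}:=as_{t_n}$, and define
\begin{equation}\label{eq:pl}
s_{k+1}:=f(s_k),\qquad b_{k+1}:=\min\{f(b_k),\ b_k+(1-a)(\la-s_{k-1})\}.
\end{equation}
By \eqref{eq:BPsize}, whp $\vr\la\le s_{t_n}\le\la/(1+a)$, so that $s_{t_n}=f(s_{t_n-1})$ as well. Both sequences increase, $b_k\ge\vr q_n\la$, and $s_k\le(1-c)\la$ while $k-t_n$ is bounded.

\emph{Comparison with \eqref{eq:pl}.} For the $p$-coin we show by induction on $k-t_n$ that
\[
S_k\asP\e^{s_k},\qquad B_k\asP\e^{b_k},\qquad u_{k-1}+1/\hat n\asP\e^{s_{k-1}}/n+1/\hat n .
\]
Whp at least $\hat n^a/2$ vertices have $m_v\le1/\hat n$. So \eqref{eq:BPsize} gives $u_{t_n-1}\le1/\hat n$, which starts the induction.

Suppose the claims hold at $k$. Then $S_k=o_\Pv(n)$, so $S_k'/S_k$ and $B_k'/B_k$ tend to $1$ in probability, and $V_k\asP n$. The numbers $u_{k-1}+\beta_k$ and $u_k$ are the order statistics of ranks $B_k'$ and $S_k'$ of $V_k$ uniform labels on $(u_{k-1},1]$. Therefore
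\begin{equation}\label{eq:clock}
\beta_k\asP B_k/n,\qquad u_k-u_{k-1}\asP S_k/n .
\end{equation}
This advances the third claim. Since $\min\{X_k^{1/a},n/X_k\}\le\hat n$, we may replace $1/u_{k-1}$ by $n\e^{-s_{k-1}}$ in the definition of $M$, at the cost of a tight factor. Lemma \ref{lem:round} then advances the first two claims.

The claims on $S_k$ and $u_k$ do not involve the rule. The map $b_k\mapsto b_{k+1}$ is increasing and Lipschitz. So the same induction gives $B_k+n\beta_k=\OP(\e^{b_k})$ for every rule, and $n\beta_k=\e^{b_k}n^{o_\Pv(1)}$ for the rules in the last assertion. Finally $B_j\le B_{t_n}$ for $j\le t_n$ whp, which gives the bound on $\sum_jB_j$.

\emph{Solution of \eqref{eq:pl}.} Let $k_\star$ be the integer with $a^{-k_\star}\Yrn/\la\in(\frac a{1+a},\frac1{1+a}]$. Then $0\le k_\star-t_n\le C$. We have $s_k=a^{-k}\Yrn$ for $k\le k_\star$, and
\[
\la-s_k=a^{k-k_\star}(\la-a^{-k_\star}\Yrn)=a^k\theta_r\qquad\text{for }k\ge k_\star .
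\]
This proves \eqref{eq:cross-u} and the estimate on $a^k\theta_r$.

If $q_n>a$, then by induction $b_k\ge s_{k-1}$ and $b_{k+1}=f(b_k)$. The same computation gives $\la-b_k=a^k\theta_b$ for $k>k_\star$.

If $q_n<a$, then by induction $b_k<s_{k-1}$, so that
\[
b_{k+1}=b_k+(1-a)\min\{b_k/a,\ \la-s_{k-1}\}.
\]
The first entry of the minimum increases with $k$ and the second decreases. Let $l$ be the first index at which the first entry is at least the second. Then $l>k_\star$, and $l-t_n$ is bounded because $b_k\ge\vr q_n\la$. For $k\le l$ we have $b_k=a^{-k}\Ybn$. For $k\ge l$ the quantity $b_k+\la-s_{k-1}=b_k+a^{k-1}\theta_r$ does not change.

Its value is $e_l$, where $e_j:=a^{-j}\Ybn+a^{j-1}\theta_r$. The sequence $(e_j)$ is convex, and $e_{j+1}\ge e_j$ exactly when $a^{-j-1}\Ybn\ge a^{j-1}\theta_r$. This inequality holds at $j=l$ and fails for $k_\star<j<l$. It also fails at $j=k_\star$, because $a^{-k_\star-1}\Ybn<s_{k_\star}\le(\la-s_{k_\star})/a$. Hence $e_l=\min_je_j=H_n\la$, and $b_k-s_{k-1}=(H_n-1)\la$ for $k\ge l$. With \eqref{eq:clock} this gives \eqref{eq:cross-b}. Lastly, $H_n\la\le e_{k_\star+1}=\la-(1-q_n/a)s_{k_\star}\le(1-c)\la$.
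\end{proof}

\section{The avalanche}\label{sc:avalanche}
Set $\delta:=\frac{\vr}{10}\min_{\CK}(y_b/y_r)<\frac1{10}$. In this section $X\doteq X'$ means $|X-X'|\le C(n^{-\delta}X'+n^{4\delta})$.

For $x\le y\le z$, call $v$ \emph{blue for $(x,y,z)$} if $m_v>x$ and $\xi_v\le\pi(i,j)$, where $j$ and $i$ are its numbers of labels in $(x,y]$ and $(y,z]$. The next lemma is uniform in the thresholds, so it applies to the random thresholds chosen by the process.

\begin{lemma}\label{lem:conc}
For every rule, whp the following hold for all $n^{-\delta}\le x\le y\le z\le1$, the sources being left out of the counts:
\begin{align*}
\#\{\text{labels in $(x,y]$ at vertices with }m_v>x\}&\doteq n\mu(y-x)(1-g(x)),\\
\#\{\text{labels above $z$ at vertices with }m_v\in(x,z]\}&\doteq n\mu(1-z)(g(z)-g(x)),\\
\#\{\text{labels above $z$ at vertices blue for }(x,y,z)\}&\doteq n\mu(1-z)\,G(x,y-x,z),\\
\#\{\text{vertices blue for }(x,y,z)\}&\doteq n\,G_0(x,y-x,z).
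\end{align*}
\end{lemma}

\begin{proof}
The sources and the parity correction change each count by $\OP(1)$, uniformly, so we ignore them. Each count is then a sum of $n$ i.i.d.\ terms. Its mean is the right-hand side, by size-biasing in the first three cases.

Let $M=n^\delta(\log n)^2$. The vertices with $D_v>M$ and $m_v>n^{-\delta}$ have expected total degree at most $n\mu\e^{-(\log n)^2}$. So whp there are none, and we may restrict both the counts and their means to vertices with $D_v\le M$. The terms now lie in $[0,M]$. By Bernstein's inequality, a count with mean $E$ deviates from it by more than $t=n^{-\delta}E+n^{4\delta}$ with probability at most
\[
2\exp\{-t^2/(2M(E+t))\}\le2\exp\{-n^{3\delta}/(4M)\}.
\]
A union bound covers all $x,y,z\in n^{-3}\Z$. Whp no cell of this grid contains two labels. Then rounding $x,y,z$ up to the grid changes each count by at most $3M$, and it changes each mean by at most $3M^2n^{-2}$.
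\end{proof}

Fix $k_0=t_n+m$, with the constant $m$ so large that Proposition \ref{prop:cross} applies from $k_0-2$ on and whp $u_{k_0-2}\ge n^{-\delta/2}$. Whp also $u_{k_0}\le n^{-c}$. Let $N_k$ be the number of vertices painted blue in round $k$.

\begin{proposition}\label{prop:track}
For every rule and every $\ve>0$, whp there are only $O(\log\log n)$ rounds $k\ge k_0$ with $u_k\le1-\ve$, and uniformly over these rounds
\begin{align}
\big|\log u_{l}-\log U(a^{l}\theta_r)\big|&\le \OP(1)(1-c)^{k-k_0}+O(n^{-c}),\qquad |l-k|\le1,\label{eq:track-u}\\
\beta_{k+1}&=(1+O(n^{-c}))\,G(u_{k-1},\beta_k,u_k)+O(n^{4\delta-1}),\label{eq:track-b}\\
N_k/n&=(1+O(n^{-c}))\,G_0(u_{k-1},\beta_k,u_k)+O(n^{4\delta-1}).\label{eq:track-N}
\end{align}
For the $p$-coin the terms $O(n^{4\delta-1})$ may be omitted.
\end{proposition}

\begin{proof}
Consider step (1) of a round $k$ with $W_k\ge4$. An active half-edge survives it with probability $V_k/(W_k-1)$, and two given ones both survive with probability $V_k(V_k-1)/((W_k-1)(W_k-3))$. The covariances are thus at most $2/(W_k-3)$, and $\mathrm{Var}(X_k'\mid\CF_k)\le9X_k$ for $X\in\{S,B\}$. By Chebyshev's inequality, the relation
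\begin{equation}\label{eq:self}
X_k'\doteq X_kV_k/(W_k-1)
\end{equation}
fails with probability $O(n^{-3\delta})$. Whp it therefore holds in all such rounds $k\le\log n+1$.

Let $k_0\le k\le\log n$, $x=u_{k-1}$ and $z=u_k\le1-\ve$. Lemma \ref{lem:conc} gives \eqref{eq:track-N} and
\begin{equation}\label{eq:state}
\begin{aligned}
S_{k+1}&\doteq n\mu(1-z)(g(z)-g(x)), & B_{k+1}&\doteq n\mu(1-z)G(x,\beta_k,z),\\
V_{k+1}&\doteq n\mu(1-z)(1-g(z)), & W_{k+1}&\doteq n\mu(1-z)(1-g(x)),\\
S'_{k+1}&\doteq n\mu(u_{k+1}-z)(1-g(z)),\quad & B'_{k+1}&\doteq n\mu\beta_{k+1}(1-g(z)).
\end{aligned}
\end{equation}
Put $\kappa_k:=(1-u_k)/(1-g(u_{k-1}))$. Substituting \eqref{eq:state} into \eqref{eq:self} yields
\[
n\beta_{k+1}\doteq n\kappa_kG(x,\beta_k,z),\qquad n(u_{k+1}-z)\doteq n\kappa_k(g(z)-g(x)).
\]
Since $1-z=\kappa_k(1-g(x))$, the second relation gives $1-u_{k+1}=\kappa_k(1-g(z))+O(n^{-\delta})$. In other words, $\kappa_{k+1}=\kappa_k+O(n^{-\delta})$.

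By \eqref{eq:cross-u}, $g(u_{k_0-1})\asP u_{k_0}$, so $\kappa_{k_0}=1+\OP(u_{k_0})$. As $n^{-\delta}\log n\le u_{k_0}$, both $\kappa_k$ and $\kappa_{k+1}$ equal $1+\OP(u_{k_0})$, uniformly in $k$. This proves \eqref{eq:track-b}. It also gives
\[
u_{k+1}=g(u_k)+\OP(u_{k_0})=g(u_k)\big(1+\OP(u_{k_0}^{1-a})\big).
\]
Now \eqref{eq:track-u} follows from \eqref{eq:cross-u} and Lemma \ref{lem:g}(i),(iii). Since $\theta_r\asymp(\log n)^2$, it shows that $u_k$ exceeds $1-\ve$ after $O(\log\log n)$ rounds. So the restriction $k\le\log n$ was harmless.

For the $p$-coin, whp $\beta_{k_0}\ge n^{9\delta-1}$ by Proposition \ref{prop:cross}. By \eqref{eq:Gbounds}, $G$ and $G_0$ are at least $c\beta$ in our range. By induction, $\beta_k\ge n^{8\delta-1}$ in all the $O(\log\log n)$ rounds, so the additive errors can be absorbed in the relative ones.
\end{proof}

\begin{remark}[Counting neighbors]\label{rem:multi}
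Suppose that the rule counts neighbors instead of edges. Sections \ref{sc:BP} and \ref{sc:peak} are unaffected. Whp every vertex painted in a round $k\ge k_0-1$ has degree at most $M=n^\delta(\log n)^2$. Given the degrees, the expected number of pairs of parallel edges between vertices of degree at most $M$ is $O((M\CL_n)^2/\CL_n^2)=O(M^2)$. So $B_{k+1}$ and $N_k$ differ from the counts in Lemma \ref{lem:conc} by $\OP(M^3)=o_\Pv(n^{4\delta})$, uniformly in $k\ge k_0$. Thus Proposition \ref{prop:track} remains valid.
\end{remark}

We record how these results will be used. For any $\ve_0>0$ we may discard an event of probability at most $\ve_0+o(1)$, so that on the remaining \emph{good outcomes} the $\OP$ and $o_\Pv$ estimates above hold as deterministic $O$ and $o$ estimates. The discarded event does not depend on $\ve$. We then argue along an arbitrary sequence of good outcomes.

Let $\sigma$ be the integer with $a^\sigma\theta_r\in(a,1]$. Then $\sigma-k_0\to\infty$. By the Glivenko--Cantelli theorem for the $m_v$, we may also assume that $ng_0(u_k)+o(n)$ vertices are painted by the end of round $k$, uniformly in $k$. By \eqref{eq:track-u}, it follows that
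\begin{equation}\label{eq:window}
\lim_{J\to\infty}\liminf_{n\to\infty}\frac1n\#\{v\text{ painted in a round }k\text{ with }|k-\sigma|\le J\}=1 .
\end{equation}
In particular $(\CR_\infty+\CB_\infty)/n\toinp1$ for every rule.

\section{The limiting proportion when $\Ybn/\Yrn>\tau-2$}\label{sc:coex}
In this section and the next, the rule is the $p$-coin. By \eqref{eq:Gbounds} and \eqref{eq:Gcoin}, $p\beta g'(x+\beta)\le G\le g(\beta)$. So Lemma \ref{lem:g} gives
\begin{equation}\label{eq:Ga}
|\log G(x,\beta,z)-a\log\beta|\le C\qquad\text{if }x\le\beta\le1/4 .
\end{equation}
Note also that $G(x,\cdot,z)$ is an increasing bijection from $[0,z-x]$ to $[0,g(z)-g(x)]$. Thus the recursion preserves the constraint $0<\bar\beta_k<\bar u_k-\bar u_{k-1}$.

\begin{lemma}[Uniqueness and stability]\label{lem:stab}
Let $0<\theta<\vt<\theta/a$ and $\bar u_k=U(a^k\theta)$. There is at most one sequence $(\bar\beta_k)$ as in Proposition \ref{prop:entire}, and it satisfies
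\begin{equation}\label{eq:apriori}
|\log(1/\bar\beta_k)-a^k\vt|\le C\qquad\text{if }\bar u_{j-1}\le\bar\beta_j\le1/4\text{ for all }j<k,
\end{equation}
where $C$ does not depend on $\theta,\vt$.

Next, let $\theta_n\to\theta$ and $l_n\to-\infty$. Let $u^n_k\in[0,1]$ and $0\le\beta^n_k\le u^n_k-u^n_{k-1}$ be such that $u_k^n\to\bar u_k$ for each $k$ and $a^{-l_n}\log(1/\beta^n_{l_n})\to\vt$. Suppose that for each $J$, uniformly in $l_n\le k\le J$,
\[
\log(1/u^n_{k-1})=a^{k-1}\theta_n+O(1),\qquad \beta^n_{k+1}=(1+o(1))\,G(u^n_{k-1},\beta^n_k,u^n_k).
\]
Then $(\bar\beta_k)$ exists and $\beta^n_k\to\bar\beta_k$ for each $k$.
\end{lemma}

\begin{proof}
To get \eqref{eq:apriori}, multiply \eqref{eq:Ga} at index $j$ by $a^{-j-1}$ and sum over $j<k$. For any solution, $\bar u_{k-1}/\bar\beta_k\to0$ and $\bar\beta_k/\bar u_k\to0$ as $k\to-\infty$. So \eqref{eq:apriori} applies for all very negative $k$, and the logarithms of two solutions stay at bounded distance as $k\to-\infty$.

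When $x/\beta\to0$ and $\beta/z\to0$, \eqref{eq:Gcoin} and $g(s)\asymp s^a$ give
\[
G=(p+o(1))g(\beta),\qquad \beta\,\partial_\beta G\le p\beta g'(\beta)+\beta g'(z/2)=(p\,\eta(\beta)+o(1))g(\beta).
\]
Hence, for very negative $k$, one step of the recursion multiplies the logarithmic distance between two solutions by at most $1-c$. Being bounded as $k\to-\infty$, this distance is zero.

For the second part, \eqref{eq:Ga} shows that
\begin{equation}\label{eq:approx}
\log(1/\beta^n_k)=a^k(\vt+o(1))+O(1),
\end{equation}
uniformly, as long as $u^n_{j-1}\le\beta^n_j\le1/4$ for $l_n\le j<k$. Since $0<\vt<\theta/a$, there is a $J$ such that, for large $n$ and $k\le-J$, \eqref{eq:approx} in turn implies $u^n_{k-1}\le\beta^n_k\le1/4$. By induction, \eqref{eq:approx} holds for $l_n\le k\le-J$. Therefore every subsequential pointwise limit of $(\beta_k^n)$ has the required asymptotics, and it solves the recursion because $G$ is continuous. Since $\vt>\theta$, it satisfies the strict constraint for very negative $k$, and hence for all $k$. Uniqueness gives convergence.
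\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entire}]
For existence, apply Lemma \ref{lem:stab} with $u^n_k=\bar u_k$ to the exact orbit started from $\beta^n_{-n}=\exp\{-a^{-n}\vt\}$. If $(\theta_n,\vt_n)\to(\theta,\vt)$, apply it to the solutions with parameters $(\theta_n,\vt_n)$, with $l_n\to-\infty$ fast enough. This shows that each $\bar\beta_k$ is continuous in $(\theta,\vt)$.

The $k$th term of $\Phi$ lies strictly between $0$ and $g_0(\bar u_k)-g_0(\bar u_{k-1})$. These upper bounds sum to $1$, locally uniformly in $\theta$. So $\Phi$ is continuous and $0<\Phi<1$. Increasing $\vt$ strictly decreases $\bar\beta_k$ for very negative $k$, hence for all $k$, and so it strictly decreases $\Phi$. Multiplying $(\theta,\vt)$ by $a$ only shifts the index $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}, except part (iii)]
Part (i) follows from Proposition \ref{prop:entire} and \eqref{eq:Thetaprop}.

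Take a sequence of good outcomes with $q_n>a$. By \eqref{eq:Thetaprop}, the pairs $(a^\sigma\theta_r,a^\sigma\theta_b)$ stay in a compact subset of the domain of $\Phi$. Pass to a subsequence along which they converge to some $(\theta,\vt)$. Then $h(\log n,\Yrn,\Ybn)\to\Phi(\theta,\vt)>0$. By Propositions \ref{prop:cross} and \ref{prop:track}, Lemma \ref{lem:stab} applies to $(u_{\sigma+k},\beta_{\sigma+k})$ with $l_n=k_0-\sigma$. So \eqref{eq:track-N} gives $N_{\sigma+k}/n\to G_0(\bar u_{k-1},\bar\beta_k,\bar u_k)$ for each $k$. By \eqref{eq:window}, $\CB_\infty/n\to\Phi(\theta,\vt)$. This proves the law of large numbers.

For (ii), note that $\Theta(\cdot,y)$ is an increasing piecewise linear bijection of $(0,\infty)$. Its slope jumps upwards at the points of $(1+a)y\,a^{\Z}$ and is constant between them. Define $\omega$ by $\omega(\Theta(\la,y_r))=\Theta(\la,y_b)$. Since $y_b/y_r\notin a^\Z$, the functions $\Theta(\cdot,y_r)$ and $\Theta(\cdot,y_b)$ have no common break point. So the set of points at which the slope of $\omega$ jumps upwards is
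\[
P=\{\Theta(\la,y_r):\la\in(1+a)y_b\,a^\Z\}=\theta_0\,a^{2\Z}
\]
for some $\theta_0>0$, by \eqref{eq:Thetaprop}. If $h(\cdot,y_r,y_b)$ were constant, then for all $\theta$
\[
\Phi(a\theta,\omega(a\theta))=\Phi(\theta,\omega(\theta))=\Phi(a\theta,a\omega(\theta)).
\]
Strict monotonicity would give $\omega(a\theta)=a\omega(\theta)$, and hence $aP=P$. This is false.
\end{proof}

\section{The losing color and the behavior near the threshold}\label{sc:loser}
We first estimate $\Lambda$.

\begin{lemma}\label{lem:Lambda}
Uniformly in $\theta>0$ and $T\ge1$, we have $cT^{-C}\le\Lambda(\theta,T)\le CT^{1-\chi}$ and $\Lambda(\theta,2T)\asymp\Lambda(\theta,T)$. Under \eqref{eq:reg}, $\Lambda(\theta,T)\asymp T^{-\chi}$.
\end{lemma}

\begin{proof}
The product has $\log T/|\log a|+O(1)$ factors, each of them in $[c,p]$. This gives the first two claims.

Under \eqref{eq:reg}, $\Pv(D^\star>j)=c_0'j^{-a}(1+O((\log j)^{-\zeta}))$. Write $g(s)=sQ(s)$, where $Q(s)=\sum_{j\ge0}(1-s)^j\Pv(D^\star>j)$. Discard the terms $j\le s^{-1/2}$ and compare the rest with an integral. As $s\to0$, up to factors $1+O(|\log s|^{-\zeta})$, this gives
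\[
Q(s)=c_0'\Gamma(1-a)s^{a-1},\qquad -Q'(s)=c_0'\Gamma(2-a)s^{a-2}.
\]
Hence $\eta(s)=1+sQ'(s)/Q(s)=a+O(|\log s|^{-\zeta})$. By Lemma \ref{lem:g}(iii), the $k$th factor of $\Lambda$ is $pa\exp\{O((a^k\theta)^{-\zeta})\}$. These errors are summable.
\end{proof}

The next lemma is deterministic. It describes the recursion once $w_k:=\beta_k/u_{k-1}$ is bounded.

\begin{lemma}[The linear regime]\label{lem:linear}
Let $a^\sigma\theta\in(a,1]$, $k_0<\sigma$ and $A\ge1$. Suppose that $0<\beta_k\le u_k-u_{k-1}$ for $k_0\le k\le\sigma$, that $u_\sigma\le1-1/A$ and $w_{k_0}\le A$, and that
\[
\sum_{k=k_0-1}^{\sigma}\Big|\log\frac{u_k}{U(a^k\theta)}\Big|+\sum_{k=k_0}^{\sigma-1}\Big|\log\frac{\beta_{k+1}}{G(u_{k-1},\beta_k,u_k)}\Big|\le A .
\]
Then, with constants that depend only on $A$, $p$ and the law of $D$,
\[
\beta_\sigma\asymp\sum_{k=k_0}^\sigma\beta_k\asymp w_{k_0}\Lambda(\theta,a^{k_0}\theta).
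\]
\end{lemma}

\begin{proof}
We write $\ve_k$ for any numbers with $\sum_k|\ve_k|\le C$. By Lemma \ref{lem:g}, $u_k=g(u_{k-1})\e^{\ve_k}$. The bound $G\le\beta g'(x)$ gives $w_{k+1}\le\eta(u_{k-1})w_k\e^{\ve_k}$. As $\eta\le1-c$, it follows that $\sum_kw_k\le C$.

By \eqref{eq:Gcoin} and concavity,
\[
p\beta g'(x+\beta)\le G(x,\beta,z)\le p\beta g'(x)+\beta g(z)/z .
\]
By Lemma \ref{lem:g}(ii), $g'(u_{k-1}+\beta_k)=g'(u_{k-1})\e^{O(w_k)}$. Moreover
\[
\frac{g(u_k)}{u_kg'(u_{k-1})}\le C\Big(\frac{u_{k-1}}{u_k}\Big)^{1-a}\le C\exp\{-(1-a)^2a^{k-1}\theta\},
\]
which is summable over $k\le\sigma$. Hence $\beta_{k+1}=p\beta_kg'(u_{k-1})\e^{\ve_k}$. Using Lemma \ref{lem:g}(ii) once more,
\[
w_{k+1}=p\,\eta\big(U(a^{k-1}\theta)\big)\,w_k\,\e^{\ve_k}.
\]
Multiplying over $k$ and using $u_{\sigma-1}\asymp1$ gives the order of $\beta_\sigma$. The same identity gives $\beta_{\sigma-i}\le C^{i+1}\exp\{-a^{-i}\}\beta_\sigma$, which is summable in $i\ge0$.
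\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}(iii)]
Write $\theta=\Theta(\la,y_r)$ and $\Theta(\la,y_b)=\vt=(1-\gamma)\theta/a$. By \eqref{eq:Thetaprop}, $\gamma\asymp q-a$. Whenever \eqref{eq:apriori} applies, it gives
\[
\big|\log(\bar\beta_k/\bar u_{k-1})-\gamma a^{k-1}\theta\big|\le C_0
\]
for a constant $C_0\ge1$. Let $k_0$ now be the last index with $\gamma a^{k-1}\theta\ge C_0$, so that $a^{k_0}\theta\asymp1/\gamma$. For small $\gamma$ we have $\bar u_{k_0}\le1/4$, and by induction \eqref{eq:apriori} applies to all $k\le k_0$. Thus $\bar\beta_{k_0}\asymp\bar u_{k_0-1}$. With $a^\sigma\theta\in(a,1]$, Lemma \ref{lem:linear} gives
\[
\bar\beta_\sigma\asymp\sum_{k=k_0}^\sigma\bar\beta_k\asymp\Lambda(\theta,1/\gamma).
\]
The term $k=\sigma$ of $\Phi$ is at least $g_0'(U(a))\bar\beta_\sigma$. The terms with $k<k_0$ sum to at most $g_0(\bar u_{k_0-1})\le C\bar\beta_{k_0}$, and each other term is at most $\mu\bar\beta_k$. Finally, $\bar\beta_{\sigma+i+1}\le g'(U(a^{i-1}))\bar\beta_{\sigma+i}$ and $g'(U(a^i))\to g'(1)<1$, so $\sum_{k>\sigma}\bar\beta_k\le C\bar\beta_\sigma$. Hence $\Phi(\theta,\vt)\asymp\Lambda(\theta,1/\gamma)$, and Lemma \ref{lem:Lambda} completes the proof.
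\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loser}]
We return to the graph, with $k_0$ and $\sigma$ as in Section \ref{sc:avalanche}, and put $\mathcal M:=n^{H_n}\Lambda(\theta_r,\log n)$. On good outcomes $w_{k_0}\asymp n^{H_n-1}\le1$ and $a^{k_0}\theta_r\asymp\log n$. By Proposition \ref{prop:track}, Lemma \ref{lem:linear} applies, and gives
\[
n\beta_\sigma\asymp n\sum_{k=k_0}^\sigma\beta_k\asymp\mathcal M .
\]
Choose $J\ge1$ with $g'(U(a^J))<1$, and set $k_1=\sigma+J$. By \eqref{eq:track-b} and \eqref{eq:Gbounds}, $\beta_k\asymp\beta_\sigma$ for $\sigma\le k\le k_1$. By \eqref{eq:track-N}, $N_k\asymp n\beta_k$ for $k_0\le k\le k_1$. So blue paints $\asymp\mathcal M$ vertices in the rounds $k_0,\dots,k_1$. In the earlier rounds it paints at most $\sum_{j\le k_0}B_j=O(n^{H_n}u_{k_0-1}\log n)=o(\mathcal M)$ vertices.

It remains to bound the number of vertices painted blue after round $k_1$. Let $z=u_{k_1}$, let $\CV$ be the set of vertices that are still uncolored after that round, and let $W=W_{k_1+1}$. By \eqref{eq:state}, $B_{k_1+1}=O(\mathcal M)$ and $W=n\mu(1-z)^2+o(n)$. The law of large numbers, which is uniform in $z$ bounded away from $0$ by monotonicity, gives
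\[
\sum_{v\in\CV}D_v(D_v-1)=n\mu(1-z)^2g'(z)+o_\Pv(n).
\]
Since $z\ge U(a^J)-o(1)$, whp $\nu:=\sum_{v\in\CV}D_v(D_v-1)/(W-1)\le1-c$.

Condition on $\CF_{k_1+1}$. Each vertex painted blue later is the end of a path that starts with one of the $B_{k_1+1}$ half-edges and visits distinct vertices of $\CV$. As $D_v\le D_v(D_v-1)$, the expected number of such paths with $l$ vertices from a given half-edge is at most
\[
\sum_{\substack{v_1,\dots,v_l\in\CV\\ \text{distinct}}}\ \prod_{i=1}^l\frac{D_{v_i}(D_{v_i}-1)}{W-2i+1}\le\nu^l\prod_{i=0}^{l-1}\frac{1-i/|\CV|}{1-2i/(W-1)}\le\nu^l .
\]
The first step is Maclaurin's inequality, and the second uses $2|\CV|\le W-1$. Summing over $l$ shows that blue gains $\OP(B_{k_1+1})=\OP(\mathcal M)$ further vertices.
\end{proof}

\section{Other tie-breaking rules}\label{sc:rules}
Put $\psi(t):=\log(1/\phi(\e^t))$. This function is non-decreasing, and $I(\phi)=\int_1^\infty\psi(t)t^{-2}\,\mathrm dt$. So for any $b>0$,
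\begin{equation}\label{eq:series}
I(\phi)<\infty\iff\sum_{k\le0}a^{-k}\psi(ba^k)<\infty\iff\sum_{k\le0}a^{-k}\tilde\psi(ba^k)<\infty,
\end{equation}
where $\tilde\psi(t):=\min\{\psi(t),t\}$. The following bounds replace \eqref{eq:Ga}.

\begin{lemma}\label{lem:Grule}
\begin{enumerate}[\upshape(i)]
\item If $\pi(i,j)\ge\phi(i+j)$ for $i,j\ge1$, then $G(x,\beta,z)\ge c\beta^a\phi(\beta^{-2})$ for $x\le\beta\le c$.
\item Let $\pi(i,j)\le\phi(i/j)$ for $i\ge j\ge1$, and put $r=(z-x)/\beta$ and $\gamma=(1-a)/2$. Then $G(x,\beta,z)\le C\beta^a\exp\{-\tilde\psi(\gamma\log r)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restrict \eqref{eq:Gdef} to the event $D^\star\le\beta^{-2}$. This gives
\[
G\ge\phi(\beta^{-2})\big[g(x+\beta)-g(x)-\Pv(D^\star>\beta^{-2})\big]\ge\phi(\beta^{-2})\big[\beta g'(2\beta)-C\beta^{2a}\big].
\]
(ii) The event $I_r\ge r^\gamma I_b\ge1$ contributes at most $\phi(r^\gamma)g(\beta)$. Given $I_r+I_b=m\ge1$, the variable $I_b$ has mean $m/r$. By Markov's inequality, $I_r<r^\gamma I_b$ then has probability at most $(1+r^\gamma)/r$. Since $\Pv(I_r+I_b\ge1)=g(r\beta)$, this case contributes at most $C(r\beta)^ar^{\gamma-1}=C\beta^ar^{-\gamma}$.
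\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rules}]
By Remark \ref{rem:multi}, the argument below applies whether edges or neighbors are counted. Take a sequence of good outcomes, and put $\theta=a^\sigma\theta_r\in(a,1]$ and $\vt=a^\sigma\theta_b$. Renumber the rounds so that $\sigma$ becomes $0$. Then $k_0\to-\infty$, and $\log(1/u_k)=a^k\theta+O(1)$ for $k_0-1\le k\le0$. If $q_n>a$, then by \eqref{eq:Thetaprop} there is a constant $\Delta>0$ with $\theta+\Delta\le\vt\le\theta/a-\Delta$. Let
\[
L_k:=a^{-k}\log(1/\beta_k).
\]
In a round $k\le0$ with $\beta_k\ge u_{k-1}$, we have $G\ge c\beta_k\ge n^{-\delta}$, so the additive error in \eqref{eq:track-b} is negligible.

\emph{Part (ii).} As $I(\phi)<\infty$, we have $\psi(t)=o(t)$, that is, $\phi(n)=n^{-o(1)}$. So $L_{k_0}=\vt+o(1)$ by Proposition \ref{prop:cross}. Let $J$ be large. If $k\le-J$ and $|L_k-\vt|\le\Delta/2$, then $u_{k-1}\le\beta_k\le u_k/4$. In that case Lemma \ref{lem:Grule}(i) and the bound $G\le g(\beta)$ give
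\[
|L_{k+1}-L_k|\le a^{-k-1}\big(C+\psi(2a^{k-1})\big).
\]
By \eqref{eq:series}, the sum of these bounds over $k\le-J$ is less than $\Delta/4$ when $J$ is large. By induction, $|L_{-J}-\vt|\le\Delta/2$ for large $n$.

Hence $(x,\beta,z):=(u_{-J-1},\beta_{-J},u_{-J})$ satisfies $c_J\le x\le\beta\le z/4$ for some $c_J>0$. In round $-J$, by \eqref{eq:track-N} and \eqref{eq:Gbounds}, blue paints at least $n(g_0(z)-g_0(z-\beta))-o(n)$ vertices, and red paints at least $n(g_0(z)-g_0(x+\beta))-o(n)$. Both numbers are of order $n$.

\emph{Parts (i) and (iii).} We claim that for every large $J$, and all large $n$,
\begin{equation}\label{eq:drop}
\beta_k\le u_{k-1}\quad\text{for some }k\in[k_0,-J].
\end{equation}
If $q_n<a$, this holds at $k=k_0$ for every rule, by Proposition \ref{prop:cross}.

Now let $q_n>a$, let the rule be as in (iii), and suppose that \eqref{eq:drop} fails for infinitely many $n$. Proposition \ref{prop:cross} gives $L_{k_0}\ge\theta+\Delta-o(1)$. If $k\le-J$ and $L_k\ge\theta+\Delta/2$, then $\log((u_k-u_{k-1})/\beta_k)\ge\Delta a^k/4$. So Lemma \ref{lem:Grule}(ii) gives
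\[
L_{k+1}\ge L_k+a^{-k-1}\big(\tilde\psi(\gamma\Delta a^k/4)-C\big).
\]
For large $J$ we have $\sum_{k\le-J}Ca^{-k-1}<\Delta/4$. By induction, the displayed inequality then holds for all $k\in[k_0,-J]$. Since $k_0\to-\infty$ and $I(\phi)=\infty$, \eqref{eq:series} gives $L_{-J}\to\infty$. This contradicts $\beta_{-J}>u_{-J-1}\ge c_J$, and proves \eqref{eq:drop}.

Let $k$ be as in \eqref{eq:drop}, and recall that $w_l=\beta_l/u_{l-1}$. For every rule $G\le\beta g'(x)$. So Proposition \ref{prop:track} gives
\[
w_{l+1}\le\eta(u_{l-1})\,w_l\,\e^{\ve_l}+O(n^{5\delta-1}),\qquad \sum_l|\ve_l|\le C,
\]
up to any fixed round. As $\eta\le1-c$, for fixed $l\ge-J$ we get $w_l\le C(1-c)^{l+J}+o(1)$. Letting $J\to\infty$ shows that $\beta_l\to0$, and hence $N_l/n\to0$, for every fixed $l$. By \eqref{eq:window}, $\CR_\infty/n\to1$.
\end{proof}

\appendix
\section{Comparison of the exponents}\label{app}
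We check that \eqref{eq:H} is the exponent of \cite[Theorem 1.2]{HK}. In that paper, for $j=r,b$, the integers $T_j$ and the fractional parts $b_n^{(j)}$ satisfy
\[
a^{-T_j-1}Y_j^{(n)}=x_j\log n,\qquad x_j:=a^{b_n^{(j)}}/(1+a).
\]
Thus $\theta_r=a^{-T_r-1}(1-x_r)\log n$, and
\[
H_n=\min\big\{a^ix_b+a^l(1-x_r):\ i,l\in\Z,\ i+l=T_b-T_r-1\big\}.
\]
Since $x_b/(1-x_r)\in[a,1/a]$, the minimum is attained with $|i-l|\le1$. If $i+l$ is odd, the larger exponent goes to the larger of $x_b$ and $1-x_r$. This is the case distinction of \cite{HK}, by parity and by the sign of $x_r+x_b-1$. Substituting $a^{(T_b-T_r)/2}=\sqrt{q_n}\,a^{(b_n^{(r)}-b_n^{(b)})/2}$ gives $H_n=\sqrt{q_n}\,f_n(\Yrn,\Ybn)/(\tau-1)$, with $f_n$ as defined there.

\end{document}
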